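\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\refname{On the literature}
\def\qed{\hfill \rule{5pt}{5pt}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\go{{\mathfrak o}}
\def\bZ{{\bar Z}}
\def\bz{{\bar z}}
\def\bQ{{\bar Q}}
\def\bo{{\bar\omega}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{center}
  {\LARGE\sf On the Square of the Dolan--Grady Supercharge}\\[6mm]
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two operators obeying the Dolan--Grady relations define, for each $n$,
a supersymmetric system with supercharges of order $n$. We prove the
conjecture of Klishevich and Plyushchay that the anticommutator of these
supercharges is a polynomial in $n$ commuting charges, and we write this
polynomial as a determinant. We also find all the integrals of motion
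that can be built from the two operators.
\end{abstract}

\section{On the Dolan--Grady relations\label{sect:intro}}

The relations
\begin{equation}
  [Z,[Z,[Z,\bZ]]]=\omega^2[Z,\bZ]\;,\qquad
  [\bZ,[\bZ,[Z,\bZ]]]=\bo^2[Z,\bZ]
  \label{eq:DG}
\end{equation}
come from the theory of self-dual lattice models \cite{DG}, and give a
presentation of the Onsager algebra \cite{Davies}. Klishevich and
Plyushchay met them in the problem of a spinning particle in a planar
magnetic field \cite{KPplane}, where they make a supersymmetry of
arbitrary order possible. Set
\begin{equation}
  H_\lambda=\tfrac12\{Z,\bZ\}+\tfrac\lambda2[Z,\bZ]\;,\quad
  Q_n=\prod_{\nu=-s}^{s}(Z-\nu\omega)\;,\quad
  \bQ_n=\prod_{\nu=-s}^{s}(\bZ-\nu\bo)\;,
  \label{eq:HQ}
\end{equation}
where $n=2s+1$ is a positive integer and $\nu$ varies by unit steps. Then
$Q_n$ and $\bQ_n$ intertwine $H_n$ and $H_{-n}$. They are the
supercharges of the Hamiltonian ${\rm diag}(H_n,H_{-n})$.

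To know the superalgebra, one needs their anticommutator, that is
$Q_n\bQ_n$ and $\bQ_nQ_n$. For Schr\"odinger operators on a line, such
products are polynomials in the Hamiltonian \cite{AST,AS}. This is no
longer true in general. In \cite{KP}, Klishevich and Plyushchay found an
infinite sequence of commuting charges, quadratic in the Onsager
generators (see also \cite{BBC}). They computed the anticommutator for
$n\leq6$, for the Onsager algebra and for its contraction
$\omega=\bo=0$, and conjectured that it is always a polynomial in the
first $n$ charges. We know of no proof of this statement, nor of a
formula for general $n$.

We give both here, for arbitrary complex $\omega$ and $\bo$. The
anticommutator turns out to be the obstruction to the absence of
logarithms in a Legendre equation whose potential is the generating
function of the charges. In the contracted case, this is closely related
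to known facts on affine $sl(2)$ at the critical level: $Z^n\bZ^n$ is a
singular vector of Malikov, Feigin and Fuchs \cite{MFF}, and the
endomorphisms of Verma modules are given by Sugawara operators
\cite{Frenkel}. Our proof does not use these facts.

The intertwining relations of \cite{KP} are rederived in section
\ref{sect:inter}. All the integrals of motion are determined in section
\ref{sect:integrals}. Section \ref{sect:square} contains the formula for
the anticommutator and two realizations. Let us first fix the notation.

\medskip

Let $\cA$ be the associative $\CC$-algebra with generators $Z,\bZ$ and
relations (\ref{eq:DG}). Let $\go$ be the free $\CC[t]$-module with basis
$Z,\bZ,B$, equipped with the $\CC[t]$-bilinear Lie bracket
\begin{equation}
  [Z,\bZ]=B\;,\qquad [Z,B]=\omega^2\bZ-tZ\;,\qquad
  [\bZ,B]=t\bZ-\bo^2Z\;.
  \label{eq:o}
\end{equation}
We regard $\go$ as a complex Lie algebra, with basis $Z_k=t^kZ$,
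$\bZ_k=t^k\bZ$, $B_k=t^kB$ for $k\geq0$. The {\em weight} of $Z_k$ and
$\bZ_k$ is $2k+1$, and that of $B_k$ is $2k+2$.

\begin{lemma}
  $\cA$ is the enveloping algebra of $\go$.
\end{lemma}

\noindent{\bf Proof:}
The relations (\ref{eq:DG}) hold in $\go$, and the commutators of length
at most $d$ in $Z,\bZ$ span the elements of weight at most $d$. Filter
the Lie algebra presented by (\ref{eq:DG}) by the length of commutators.
Its associated graded algebra satisfies the Serre relations of affine
$sl(2)$. These present the positive nilpotent subalgebra \cite{GK},
which has dimension $2$ in each odd degree and $1$ in each even degree.
Comparing dimensions, we see that the surjection onto $\go$ is injective.
\qed

\medskip

We can thus use the Poincar\'e--Birkhoff--Witt theorem. In particular,
$\cA$ has no zero divisors. The {\em order} of $X\in\cA$ is its degree in
the $Z_k,\bZ_k,B_k$. Its {\em symbol} is its part of top order, a
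commutative polynomial. Its {\em leading term} is the part of top weight
of the symbol. Symbols and leading terms are multiplicative.

The structure constants of $\cA$ in an ordered basis are polynomials in
$\omega,\bo$. Hence an identity whose terms depend polynomially on
$\omega,\bo$ only needs to be checked for $\omega\bo\neq0$.

\section{On some intertwining relations\label{sect:inter}}

Introduce the currents
\begin{equation}
  z=\sum_{k\geq0}Z_ku^{-k-1}\;,\qquad
  \bz=\sum_{k\geq0}\bZ_ku^{-k-1}\;,\qquad
  b=\sum_{k\geq0}B_ku^{-k-1}\;,
\end{equation}
and define the charges by
\begin{equation}
  \tau_\lambda=u\{z,\bz\}-\bo^2z^2-\omega^2\bz^2+b^2+\lambda b
  =2\sum_{k\geq1}J_k^{(\lambda)}u^{-k}\;.
  \label{eq:tau}
\end{equation}
Explicitly, $J_1^{(\lambda)}=H_\lambda$ and
\begin{equation}
  J_k^{(\lambda)}=\frac12\sum_{i+l=k-1}\{Z_i,\bZ_l\}
  +\frac12\sum_{i+l=k-2}\big(B_iB_l-\bo^2Z_iZ_l-\omega^2\bZ_i\bZ_l\big)
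  +\frac\lambda2B_{k-1}\;.
  \label{eq:J}
\end{equation}

\begin{prop}
  For all $\lambda\in\CC$ and $n\geq1$,
  \begin{equation}
    [H_\lambda,\tau_\lambda]=0\;,\qquad
    \tau_nQ_n=Q_n\tau_{-n}\;,\qquad
    \tau_{-n}\bQ_n=\bQ_n\tau_n\;.
    \label{eq:inter}
  \end{equation}
  \label{prop:inter}
\end{prop}

\noindent{\bf Proof:}
By (\ref{eq:o}), we have $[Z,z]=[\bZ,\bz]=0$, $[Z,\bz]=-[\bZ,z]=b$ and
\begin{equation}
  [Z,b]=\omega^2\bz-uz+Z\;,\qquad [\bZ,b]=u\bz-\bo^2z-\bZ\;.
\end{equation}
It follows that commutators with $\tau_0$ are anticommutators with $b$:
\begin{equation}
  [Z,\tau_0]=\{Z,b\}\;,\qquad [\bZ,\tau_0]=-\{\bZ,b\}\;.
  \label{eq:twist}
\end{equation}
In other words $\tau_1Z=Z\tau_{-1}$ and $\tau_{-1}\bZ=\bZ\tau_1$. Thus
$Z\bZ$ commutes with $\tau_1$, and $\bZ Z$ with $\tau_{-1}$. Since
$2H_\lambda=(1+\lambda)Z\bZ+(1-\lambda)\bZ Z$ and
$\tau_\lambda=\tau_{\pm1}+(\lambda\mp1)b$, we get
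\begin{equation}
  2[H_\lambda,\tau_\lambda]=(\lambda^2-1)[Z\bZ-\bZ Z,b]
  =(\lambda^2-1)[B,b]=0\;.
\end{equation}

For the second relation we may take $\omega\neq0$. Write $Q_n=q(Z)$, and
let $L$ and $R$ be the left and right multiplications by $Z$. By
(\ref{eq:twist}), $(L-R)\tau_0=(L+R)b$, so that
\begin{equation}
  Q_n\tau_{-n}-\tau_nQ_n=
  \Big((L+R)\frac{q(L)-q(R)}{L-R}-n\big(q(L)+q(R)\big)\Big)\,b\;.
  \label{eq:LR}
\end{equation}
We have $q(x\pm\omega/2)=(x\pm n\omega/2)\,r(x)$, with the same
polynomial $r$ for both signs. Hence the polynomial in $L,R$ which
appears in (\ref{eq:LR}) vanishes for $L-R=\pm\omega$. It is then a
multiple of $(L-R)^2-\omega^2$, which annihilates $b$.

The third relation follows from the symmetry
\begin{equation}
  Z_k\leftrightarrow\bZ_k\;,\qquad B_k\to-B_k\;,\qquad
  \omega\leftrightarrow\bo\;,
  \label{eq:swap}
\end{equation}
which exchanges $\tau_\lambda$ and $\tau_{-\lambda}$.
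\qed

\section{On the integrals of motion\label{sect:integrals}}

We now show that Proposition \ref{prop:inter} accounts for all the
integrals. The leading term of $J_k^{(\lambda)}$ is
\begin{equation}
  j_k=\sum_{i+l=k-1}Z_i\bZ_l+\frac12\sum_{i+l=k-2}B_iB_l\;.
\end{equation}
Denote by $\{\;,\;\}_0$ the Poisson bracket on polynomials in
$Z_k,\bZ_k,B_k$ given by (\ref{eq:o}) with $\omega=\bo=0$. In the next
lemma, a translation reduces a quadratic Hamiltonian to a linear one. We
borrow this device from Rybnikov's work on the Gaudin model \cite{Ryb}.

\begin{lemma}
  Let $m\in\CC$, and let $F$ be a nonzero polynomial such that
  \begin{equation}
    \{Z\bZ,F\}_0+mBF=0\;.
    \label{eq:poisson}
  \end{equation}
  Then $m$ is an integer, and there is a polynomial $f$ such that
  $F=Z^mf(j_1,j_2,\dots)$ if $m\geq0$, and
  $F=\bZ^{-m}f(j_1,j_2,\dots)$ if $m\leq0$. The $j_k$ are algebraically
  independent.
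  \label{lem:poisson}
\end{lemma}

\noindent{\bf Proof:}
Let $\rho$ be the substitution which sends $\bZ_0$ to $1$, sends the
other $\bZ_k$ and all the $B_k$ to $0$, and fixes the $Z_k$. Since
$\rho(j_k)=Z_{k-1}$, the $j_k$ are independent.

Put $Z_0=1+x$ and $\bZ_0=1+y$, and consider formal power series in $x$,
$y$ and the remaining variables. We claim that a nonzero series $G$ with
$\{Z\bZ,G\}_0=0$ has $\rho(G)\neq0$.

Indeed, $Z_0$ and $\bZ_0$ never occur in the bracket of two variables, so
the brackets are still linear and homogeneous in the new variables. As
$Z\bZ=1+x+y+xy$, the part $G_r$ of $G$ of lowest degree $r$ commutes with
$x+y$. View $G_r$ as a symmetric tensor in
$\go^{\otimes r}=(\CC^3)^{\otimes r}[t_1,\dots,t_r]$. It is annihilated by
${\rm ad}(Z+\bZ)$. On $\go$, this $\CC[t]$-linear operator has the
eigenvalues $0,\pm\sqrt{2t}$. On $\go^{\otimes r}$, after extension of
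scalars, it is therefore diagonalizable with eigenvalues
$\sum_i\epsilon_i\sqrt{2t_i}$, where $\epsilon_i\in\{0,\pm1\}$. Such a sum
vanishes only if all the $\epsilon_i$ do. Hence $G_r$ is a polynomial in
$x+y$ and the $Z_k+\bZ_k$, $k\geq1$. These are sent by $\rho$ to the
independent variables $x$ and $Z_k$, which proves the claim.

Since $\{Z\bZ,\bZ\}_0=B\bZ$, the series $(1+y)^mF$ commutes with $Z\bZ$.
So do the $j_k$, by Proposition \ref{prop:inter}. Write
$\rho(F)=f_0(Z_0,Z_1,\dots)$. The claim, applied to the difference of the
two sides, gives
\begin{equation}
  \bZ^mF=f_0(j_1,j_2,\dots)\;.
\end{equation}
Thus $(1+y)^m$ is a rational function and $m\in\ZZ$. For $m\leq0$ we are
done. For $m>0$, note that $j_1=Z\bZ$, while $j_2,j_3,\dots$ remain
independent modulo $\bZ$: they become $Z_0,Z_1,\dots$ when $\bZ_1=1$ and
all the other $\bZ_k$ and the $B_k$ vanish. Hence $\bZ^m$ divides
$f_0(j_1,j_2,\dots)$ only if $j_1^m$ divides $f_0$.
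\qed

\begin{prop}
  {\em i)} The centralizer of $H_\lambda$ in $\cA$ is the commutative
  polynomial algebra
  ${\cal C}_\lambda=\CC[J_1^{(\lambda)},J_2^{(\lambda)},\dots]$.

  {\em ii)} The solutions $X\in\cA$ of $H_\lambda X=XH_{-\lambda}$ form
  the space $Q_n\,{\cal C}_{-n}$ if $\lambda=n$, and the space
  $\bQ_n\,{\cal C}_n$ if $\lambda=-n$. If $\lambda\notin\ZZ$, the only
  solution is $X=0$.
  \label{prop:integrals}
\end{prop}

\noindent{\bf Proof:}
Let $X\neq0$ be of order $r$, with $H_\lambda X=XH_\mu$ and
$\mu=\pm\lambda$. In this equation, keep the terms of order $r+1$, and
among them those of top weight. We find that the leading term $F$ of $X$
satisfies (\ref{eq:poisson}) with $m=(\lambda-\mu)/2$.

By Lemma \ref{lem:poisson}, $m$ is an integer. According to its sign, $F$
is also the leading term of $f(J^{(\mu)})$, $Q_mf(J^{(\mu)})$ or
$\bQ_{-m}f(J^{(\mu)})$, where the charges are multiplied in a fixed
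order. This element solves the same equation as $X$, by Proposition
\ref{prop:inter}. Subtracting it from $X$ lowers either the order, or the
weight of the symbol at fixed order. By induction, all the solutions have
the announced form.

It remains to see that the charges commute. We may assume
$\omega\bo\neq0$. The rescaling $Z\to cZ$, $\bZ\to c^{-1}\bZ$ preserves
the charges, so we may also assume $\omega=\bo$. There is then a linear
anti-automorphism of $\cA$ which exchanges $Z_k$ with $\bZ_k$ and fixes
$B_k$. It fixes each charge, and so changes the sign of the commutator of
two charges. On the other hand, this commutator commutes with $H_\lambda$
and has order at most $3$. Since the $j_k$ are independent, it is a linear
combination of $1$ and the charges, and is therefore fixed. Hence it
vanishes.
\qed

\medskip

In particular, an integral of weight $2k$ which is quadratic in the
Onsager generators is a linear combination of
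$1,J_1^{(\lambda)},\dots,J_k^{(\lambda)}$. The charges of \cite{KP} thus
differ from ours by a triangular substitution, which does not affect the
conjecture.

\section{On the anticommutator\label{sect:square}}

\subsection{On a Legendre equation}

We fix $n=2s+1$ and write $J_k=J_k^{(n)}$, $g=\omega\bo$, $p=u^2-g^2$. A
prime or $\partial$ denotes the derivative in $u$. Consider the operator
\begin{equation}
  \cL\psi=(p\psi')'-\big(s(s+1)+\tau_n\big)\psi\;,
  \label{eq:legendre}
\end{equation}
acting on series $\psi=\sum_{k\geq0}\psi_ku^{s-k}$ with coefficients in
$\cA$. The coefficient of $u^{s-k}$ in $\cL\psi$ is
\begin{equation}
  -2\Big(d_k\psi_k+\sum_{i<k}a_{ik}\psi_i\Big)\;,
  \label{eq:rec}
\end{equation}
where
\begin{equation}
  d_k=\tfrac12\,k(n-k)\;,\qquad
  a_{ik}=J_{k-i}+\tfrac12\,g^2(s-i)(s-i-1)\,\delta_{k,i+2}\;.
  \label{eq:da}
\end{equation}
Starting from $\psi_0=1$, the vanishing of (\ref{eq:rec}) for $k<n$
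determines $\psi_1,\dots,\psi_{n-1}$. Since $d_n=0$, the next step meets
an obstruction. Define
\begin{equation}
  P_n(J_1,\dots,J_n)=\det\begin{pmatrix}
    a_{01}&a_{02}&a_{03}&\cdots&a_{0n}\\
    d_1&a_{12}&a_{13}&\cdots&a_{1n}\\
    0&d_2&a_{23}&\cdots&a_{2n}\\
    \vdots&\ddots&\ddots&\ddots&\vdots\\
    0&\cdots&0&d_{n-1}&a_{n-1,n}
  \end{pmatrix}.
  \label{eq:P}
\end{equation}
Expanding the leading principal minors along their last column, we find
that the $k$-th one is $(-1)^kd_1\cdots d_k\,\psi_k$ for $k<n$, and that
\begin{equation}
  P_n=(-1)^{n-1}d_1\cdots d_{n-1}\sum_{i<n}a_{in}\psi_i\;.
  \label{eq:obstruction}
\end{equation}

We first extract from $P_n$ one of the factors of $Q_n$. To do so we
replace (\ref{eq:legendre}) by a first order system with operator
coefficients, as Chervov and Talalaev do for the Gaudin model \cite{CT}.

\begin{prop}
  $P_n$ belongs to $(Z-s\omega)\cA$.
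  \label{prop:factor}
\end{prop}

\noindent{\bf Proof:}
Put $v=uz-\omega^2\bz$ and $w=u\bz-\bo^2z$. The relations (\ref{eq:o})
give
\begin{equation}
  [z,\bz]=-b'\;,\qquad [z,b]=v'\;,\qquad [\bz,b]=-w'\;,
\end{equation}
and consequently
\begin{equation}
  [v,b]=uv'+\omega^2w'\;,\qquad [w,b]=-uw'-\bo^2v'\;,\qquad
  [v,w]=-pb'\;.
\end{equation}
Let
\begin{equation}
  \beta=b+s\;,\quad A=\beta+\omega\bz-\bo z\;,\quad
  E=v-\omega\beta\;,\quad F=w+\bo\beta\;.
\end{equation}
Using $\bo v-\omega w=-(u+g)(A-\beta)$, we compute
\begin{align}
  [A,E]&=-(u-g)(v'-\omega b')=-(u-g)E'\;,\label{eq:AE}\\
  [E,F]&=-pb'+(u-g)(\bo v'-\omega w')=-pA'-(u-g)(A-\beta)\;.
  \label{eq:EF}
\end{align}
Expanding the symmetrized products, we also have
\begin{equation}
  (u+g)A^2+\{E,F\}
  =(u-g)\big(u\{z,\bz\}-\bo^2z^2-\omega^2\bz^2+\beta^2\big)\;.
  \label{eq:casimir}
\end{equation}
The last bracket is $\tau_n+s(s+1)-\beta$. With $h=A/(u-g)$, equations
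(\ref{eq:EF}) and (\ref{eq:casimir}) then yield
\begin{equation}
  s(s+1)+\tau_n=ph^2+(ph)'+\frac{2EF}{u-g}\;,
\end{equation}
that is
\begin{equation}
  \cL=(\partial+h)\,p\,(\partial-h)-\frac{2EF}{u-g}\;.
\end{equation}
By (\ref{eq:AE}), $E$ commutes with $\partial+h$. Therefore
\begin{equation}
  p(\psi'-h\psi)=E\chi\qquad\Longrightarrow\qquad
  \cL\psi=E\Big(\chi'+h\chi-\frac{2F\psi}{u-g}\Big)\;.
  \label{eq:system}
\end{equation}

Take $\psi_0=1$ and $\chi=\sum_{k=0}^{n-2}\chi_ku^{s-k}$. Note that
\begin{equation}
  h=s\,u^{-1}+O(u^{-2})\;,\qquad E=Z-s\omega+O(u^{-1})\;,\qquad F=O(1)\;.
\end{equation}
In the first equation of (\ref{eq:system}), the coefficient of
$u^{s+1-k}$ gives no condition for $k=0$. For $k\geq1$, it expresses
$k\psi_k$ through the $\psi_i$ and $\chi_i$ with $i<k$. In the large
bracket, the coefficient of $u^{s-1-k}$ is $(n-1-k)\chi_k$, plus terms
involving only $\psi_0,\dots,\psi_k$ and $\chi_0,\dots,\chi_{k-1}$.

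We can thus choose $\chi_0,\psi_1,\chi_1,\psi_2,\dots$ in turn, so that
the first equation holds to all orders and the bracket is
$Wu^{s-n}+O(u^{s-n-1})$ for some $W\in\cA$. Then
\begin{equation}
  \cL\psi=(Z-s\omega)\,W\,u^{s-n}+O(u^{s-n-1})\;.
\end{equation}
So (\ref{eq:rec}) vanishes for $k<n$ and lies in $(Z-s\omega)\cA$ for
$k=n$. We conclude by (\ref{eq:obstruction}).
\qed

\subsection{On the general formula}

\begin{theo}
  For all $\omega,\bo\in\CC$ and all $n\geq1$, the relations
  {\rm(\ref{eq:DG})} imply
  \begin{equation}
    Q_n\bQ_n=P_n\big(J_1^{(n)},\dots,J_n^{(n)}\big)\;,\qquad
    \bQ_nQ_n=P_n\big(J_1^{(-n)},\dots,J_n^{(-n)}\big)\;,
    \label{eq:main}
  \end{equation}
  where $P_n$ is the determinant {\rm(\ref{eq:P})}.
  \label{theo:main}
\end{theo}

\noindent{\bf Proof:}
By the symmetry (\ref{eq:swap}), it is enough to prove the first
equality, and we may take $\omega\neq0$. We shall use the Hamiltonian to
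produce the other factors of $Q_n$ one at a time.

Let $I_\nu=(Z-\nu\omega)\cA$ and $e_\pm=\omega^2\bZ-Z_1\pm\omega B$. We
have $[Z,e_\pm]=\pm\omega e_\pm$, so that $e_\pm I_\nu\subset I_{\nu\pm1}$.
Conversely,
\begin{equation}
  e_+Y\in I_\nu\qquad\Longrightarrow\qquad Y\in I_{\nu-1}\;.
  \label{eq:cancel}
\end{equation}
To see this, use an ordered basis in which $Z_0$ comes first. Modulo
$I_{\nu-1}$, the element $Y$ is congruent to some $Y_0$ not involving
$Z_0$, and $e_+Y_0\in I_\nu$. If $Y_0$ were not zero, the symbol of
$e_+Y_0$ would be nonzero, independent of $Z_0$ and divisible by $Z_0$,
which is absurd.

In terms of $e_\pm$, the Hamiltonian reads
\begin{equation}
  2\omega^2H_n=2ZZ_1+(Z+s\omega)e_++(Z-s\omega)e_-\;.
  \label{eq:tridiag}
\end{equation}
We prove by descending induction that $P_n\in I_\nu$ for
$\nu=s,s-1,\dots,-s$. The case $\nu=s$ is Proposition \ref{prop:factor}.
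Assume the result for $s,\dots,\nu$, with $\nu>-s$, and multiply
(\ref{eq:tridiag}) on the right by $P_n$. Three of the four terms lie in
$I_\nu$: {\em i)} $H_nP_n$, because it equals $P_nH_n$; {\em ii)}
$ZZ_1P_n$, because $Z_1$ commutes with $Z$; {\em iii)}
$(Z-s\omega)e_-P_n$, trivially if $\nu=s$, and because $P_n\in I_{\nu+1}$
otherwise. Hence $(Z+s\omega)e_+P_n\in I_\nu$. As $(\nu+s)\omega\neq0$,
this means that $e_+P_n\in I_\nu$, and (\ref{eq:cancel}) gives
$P_n\in I_{\nu-1}$.

Since $\cA$ is a free left $\CC[Z]$-module, it follows that $P_n=Q_nY$
for some $Y\in\cA$. From $[H_n,P_n]=0$ and $H_nQ_n=Q_nH_{-n}$, we get
$H_{-n}Y=YH_n$. The only term of order $2n$ in (\ref{eq:P}) is $J_1^n$,
so the symbol of $Y$ is $\bZ^n$. Thus $Y-\bQ_n$ is a solution of
$H_{-n}X=XH_n$ of order less than $n$. It vanishes by Proposition
\ref{prop:integrals}.
\qed

\medskip

With $H=J_1$, the first polynomials are
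\begin{align}
  P_1&=H\nonumber\\
  P_2&=H^2-\tfrac12J_2+\tfrac1{16}g^2\nonumber\\
  P_3&=H^3-2J_2H+J_3\nonumber\\
  P_4&=H^4-\big(5J_2+\tfrac78g^2\big)H^2+6J_3H
       +\tfrac94\big(J_2+\tfrac38g^2\big)^2-\tfrac92J_4\nonumber\\
  P_5&=H^5-(10J_2+4g^2)H^3+21J_3H^2
       +\big(4(J_2+g^2)(4J_2+g^2)-36J_4\big)H\nonumber\\
     &\qquad-24(J_2+g^2)J_3+36J_5\;.
\end{align}
For $g=0$, the determinant (\ref{eq:P}) is a commutative version of the
Virasoro singular vector of \cite{BSA,BDIZ}.

Let us now collect the results in terms of the matrices
\begin{equation}
  {\bf J}_k=\begin{pmatrix}J_k^{(n)}&0\\0&J_k^{(-n)}\end{pmatrix},\quad
  {\bf Q}=\begin{pmatrix}0&Q_n\\0&0\end{pmatrix},\quad
  \bar{\bf Q}=\begin{pmatrix}0&0\\\bQ_n&0\end{pmatrix},
\end{equation}
and of the grading operator $\Gamma={\rm diag}(1,-1)$.

\medskip\noindent
{\bf Corollary:} {\em The $2\times2$ matrices over $\cA$ which commute
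with the Hamiltonian ${\bf J}_1$ form a free module over
$\CC[{\bf J}_1,{\bf J}_2,\dots]$, with basis
$1,\Gamma,{\bf Q},\bar{\bf Q}$. The ${\bf J}_k$ are central in this
algebra, ${\bf Q}^2=\bar{\bf Q}^2=0$, and
\begin{equation}
  ({\bf Q}+\bar{\bf Q})^2=\{{\bf Q},\bar{\bf Q}\}
  =P_n({\bf J}_1,\dots,{\bf J}_n)\;.
\end{equation}
In particular, the conjecture of\/ {\rm\cite{KP}} holds for every $n$.}

\medskip

This follows at once from Propositions \ref{prop:inter} and
\ref{prop:integrals} and Theorem \ref{theo:main}. The relations hold in
every realization of (\ref{eq:DG}). The completeness statement concerns
$\cA$ itself, since a particular realization may have further integrals.

\subsection{On two realizations}

Take first an oscillator, $[Z,\bZ]=1$ with $\omega=\bo=0$. Then
$H_n=\bZ Z+s+1$, $J_2=\frac12$, and $J_k=0$ for $k\geq3$. The matrix in
(\ref{eq:P}) is tridiagonal, the products of its opposite off-diagonal
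entries being $k(n-k)/4$. Since $Z^n\bZ^n=\prod_{k=1}^n(\bZ Z+k)$, the
theorem reduces to Sylvester's evaluation
$P_n=\prod_{\nu=-s}^s(H_n-\nu)$ of this determinant.

Take now a spin, $[S_1,S_2]=iS_3$ and cyclically, and set
\begin{equation}
  Z=\alpha S_1+i\gamma S_2+\xi\;,\qquad \bZ=Z^\dagger\;,
\end{equation}
with $\alpha,\gamma$ real and $\xi$ complex. The relations (\ref{eq:DG})
hold with $\omega^2=\bo^2=\alpha^2-\gamma^2$, and
\begin{equation}
  H_n=(\alpha S_1+{\rm Re}\,\xi)^2+(\gamma S_2+{\rm Im}\,\xi)^2
  +n\alpha\gamma S_3
\end{equation}
describes a biaxial spin in a magnetic field with one quantized
component. For $\xi=0$ and odd $n$, the $Q_n$ reproduce the polynomials
which Preda and Barnes \cite{PB} combined with time reversal to obtain a
hidden symmetry of this model (see \cite{GT} for a description of its
degeneracies by projectors).

This representation of $\go$ is the tensor product of a character and of
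the evaluation at $t_0=\alpha^2+\gamma^2$. Thus
\begin{equation}
  z=\frac{Z-\xi}{u-t_0}+\frac{u\xi+\omega^2\bar\xi}{p}\;,\qquad
  \bz=\frac{\bZ-\bar\xi}{u-t_0}+\frac{u\bar\xi+\omega^2\xi}{p}\;,\qquad
  b=\frac{2\alpha\gamma S_3}{u-t_0}\;,
\end{equation}
and (\ref{eq:tau}) becomes
\begin{equation}
  \tau_n=\frac{4\alpha^2\gamma^2\,{\bf S}^2}{(u-t_0)^2}
  +\frac{2(H_n-|\xi|^2)}{u-t_0}
  +\frac{2u|\xi|^2+\omega^2(\xi^2+\bar\xi^2)}{u^2-\omega^4}\;.
\end{equation}
Every charge is then an affine function of $H_n$ and of the Casimir
operator ${\bf S}^2$. Theorem \ref{theo:main} gives $Q_nQ_n^\dagger$ as an
explicit polynomial of degree $n$ in the Hamiltonian, for every spin and
every $\xi$.

\end{document}
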